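\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SKer}{\operatorname{SKer}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\codim}{\operatorname{codim}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calK{\mathcal{K}}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
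\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\title{Optimal spaces in the structured Gerstenhaber problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b$ be a non-degenerate symmetric or alternating bilinear form on a finite-dimensional vector space. The greatest dimension of a linear space of nilpotent $b$-symmetric or $b$-alternating endomorphisms was found by de Seguins Pazzis. We determine all the spaces that reach it, over every field. In characteristic $2$, each of them is either triangularizable or obtained from one of two explicit families by extension along a flag. In the other characteristics they are all triangularizable. This proves two conjectures of de Seguins Pazzis, which had remained open over small finite fields.
\end{abstract}

\section{Introduction}

\subsection{The problem}

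Let $\F$ be a field, $V$ an $\F$-vector space of finite dimension $n$, and $b$ a non-degenerate bilinear form on $V$ that is symmetric or alternating. Put $Q(x):=b(x,x)$. A vector $x$ is \textbf{isotropic} if $Q(x)=0$, and a subspace $U$ is \textbf{totally singular} if $U\subset U^\bot$. We write $\nu$ for the Witt index of $b$, that is, the largest dimension of a totally singular subspace, and we set
$$p:=n-2\nu.$$
In characteristic $2$ the map $Q$ is additive, and we shall use
$$N:=\Ker Q,\qquad R:=N\cap N^\bot,\qquad q:=\dim R.$$
Both $N$ and $R$ are linear subspaces; the latter is called $\SKer Q$ in \cite{III}.

We denote by $\calS_b$ (respectively, $\calA_b$) the space of the endomorphisms $u$ for which $(x,y)\mapsto b(x,u(y))$ is symmetric (respectively, alternating). The letter $\calG$ stands for either of these two spaces. A linear subspace of $\calG$ is \textbf{nilpotent} if it consists of nilpotent endomorphisms, and \textbf{optimal} if moreover its dimension is as large as possible. The structured Gerstenhaber problem asks for the dimension of the optimal subspaces, and then for a list of them. Its model is the following theorem (see also \cite{MOR,skew}).

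\begin{theo}[Gerstenhaber \cite{Ger}, Serezhkin \cite{Ser}]\label{thG}
Let $U$ be a $k$-dimensional vector space over any field. A nilpotent subspace of $\End(U)$ has dimension at most $\binom k2$. If equality holds, there is a complete flag $(F_0,\dots,F_k)$ of $U$ such that the subspace consists of all the $u$ with $u(F_i)\subset F_{i-1}$ for $1\leq i\leq k$.
\end{theo}

The structured problem for a degenerate form reduces to this theorem and to the non-degenerate case \cite[Section 1.1]{I}, so nothing is lost by our assumption on $b$.

After work of Meshulam and Radwan \cite{MR} over the complex numbers, the dimension was computed over all fields by de Seguins Pazzis. Put
$$d(\calS_b):=\nu(n-\nu),\qquad d(\calA_b):=\nu(n-\nu-1).$$

\begin{theo}[{\cite[Theorem 1.7]{I}, \cite[Theorem 1.3]{III}}]\label{thdim}
The optimal subspaces of $\calG$ have dimension $d(\calG)$, with one exception: if $\F$ has characteristic $2$ and $p=1$, those of $\calA_b$ have dimension $d(\calA_b)+\nu-q$.
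\end{theo}

The optimal subspaces themselves have been determined in the situations below. In each of them they turn out to be triangularizable.
\begin{itemize}
\item Over algebraically closed fields, Draisma, Kraft and Kuttler \cite{DKK} treated the Lie algebras of reductive groups, with some restrictions in characteristics $2$ and $3$. Kokol Bukov\v{s}ek and Omladi\v{c} \cite{BO} treated complex symmetric matrices.
\item In characteristic not $2$, the cases of $\calS_b$ with $b$ symmetric and of $\calA_b$ with $b$ alternating are settled in \cite[Theorems 1.8 and 1.9]{I}. The other two cases are Conjectures 1 and 2 of \cite{I}. They are proved in \cite{II} when $|\F|\geq\min(n,2\nu+1)$.
\item It is also conjectured in \cite{I} that the result on $\calA_b$ with $b$ alternating persists in characteristic $2$. This case is treated in the recent paper \cite[Section 8]{Symp}, whose methods require $|\F|>n-2$.
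\end{itemize}
The classification in characteristic $2$ is left in \cite{III} to later work, and we know of no treatment of it for non-alternating forms. The purpose of this article is to give the classification in all cases, with no assumption on the field.

\subsection{The main results}\label{secmain}

A \textbf{singular flag} of length $k$ is a chain $\calF=(F_0,\dots,F_k)$ of totally singular subspaces with $\dim F_i=i$. It is \textbf{maximal} if $k=\nu$. The form $b$ induces a non-degenerate form $\overline b$ on $F_k^\bot/F_k$, and we write $\overline\calG$ for $\calS_{\overline b}$ or $\calA_{\overline b}$, according to the choice of $\calG$. An element $u$ of $\calG$ that stabilizes $F_k$ induces an element $\overline u$ of $\overline\calG$. The \textbf{extension along $\calF$} of a subspace $\calW$ of $\overline\calG$ is
$$\calF\vee\calW:=\bigl\{u\in\calG:\ u(F_i)\subset F_{i-1}\text{ for }1\leq i\leq k,\text{ and }\overline u\in\calW\bigr\}.$$
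The \textbf{standard} subspaces of $\calG$ are the spaces $\calF\vee\{0\}$ with $\calF$ maximal. They are nilpotent and triangularizable, and have dimension $d(\calG)$.

Our first theorem proves the three conjectures of \cite{I} mentioned above.

\begin{theo}\label{thclassical}
Assume either that $\F$ does not have characteristic $2$, or that $b$ is alternating and $\calG=\calA_b$. Then the optimal subspaces of $\calG$ are exactly the standard ones.
\end{theo}

In characteristic $2$ there are two further families. For $x,y\in V$, let $x\wedge_b y\in\calA_b$ be the map $z\mapsto b(y,z)x-b(x,z)y$. For subspaces $X$ and $Y$, let $X\wedge_b Y$ be the span of the $x\wedge_b y$ with $x\in X$ and $y\in Y$. Following \cite{III}, the \textbf{a-transform} of $b$ is
$$b_a(x,y):=b(x,y)+\sqrt{Q(x)Q(y)}\in\overline\F.$$
\begin{itemize}
\item Suppose that $q=0$, $p\in\{1,2\}$ and $\nu\geq1$. Then $V=N\oplus N^\bot$ and $b$ is symplectic on $N$. A \textbf{bordered space} is a space
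$$\calW_0\oplus(w\wedge_b N),$$
where $w\in N^\bot$ is non-zero and $\calW_0$ is a standard space of alternating endomorphisms of $N$, extended by zero on $N^\bot$.
\item Suppose that $q=1$, $p=0$ and $\nu\geq2$. Then $b_a$ is a symplectic form with values in $\F$. A \textbf{twisted space} is a space
$$\sum_{i=1}^{\nu-1}G_i\wedge_b G_i^{\bot_a},$$
where $(G_0,\dots,G_\nu)$ is a maximal singular flag \emph{for $b_a$} with $G_1\not\subset N$, and $\bot_a$ denotes orthogonality for $b_a$.
\end{itemize}
For $p=1$, the bordered spaces are due to Quinlan \cite[Section 3.3]{III}, and the spaces in point (d) below are those of \cite[Section 3.4]{III}.

\begin{theo}[Main theorem]\label{thmain}
Let $\F$ be any field of characteristic $2$. In what follows, $\calF=(F_0,\dots,F_k)$ denotes a singular flag.
\begin{enumerate}[(a)]
\item The optimal subspaces of $\calS_b$ are the standard ones and, if $p=1$, the extensions in $\calS_b$ of bordered spaces along the flags $\calF$ with $R\subset F_k$ and $k<\nu$.
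\item If $p\geq3$, the optimal subspaces of $\calA_b$ are the standard ones.
\item If $p=2$, the optimal subspaces of $\calA_b$ are the standard ones and the extensions of bordered spaces along the flags $\calF$ with $R\subset F_k$ and $k<\nu$.
\item If $p=1$ and $q<\nu$, the optimal subspaces of $\calA_b$ are the extensions of bordered spaces along the flags $\calF$ with $F_k=R$. If $p=1$ and $q=\nu$, they are the standard ones.
\item If $p=0$, the optimal subspaces of $\calA_b$ are the standard ones and the extensions of twisted spaces along the flags $\calF$ with $\dim(R\cap F_k)=q-1$ and $k\leq\nu-2$.
\end{enumerate}
\end{theo}

No extension of a bordered or twisted space is triangularizable (Proposition \ref{propexamples}). Checking when the required flags exist, we obtain:

\begin{cor}
The space $\calG$ has a non-triangularizable optimal subspace if and only if $\F$ has characteristic $2$, the form $b$ is not alternating, $q<\nu$, and either $\calG=\calS_b$ and $p=1$, or $\calG=\calA_b$ and $p\leq2$.
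\end{cor}

\begin{ex}
Let $b$ be the dot product on $\F^n$ in characteristic $2$. Then $\calS_b$ is the space of symmetric matrices, and $\calA_b$ is the space of those with zero diagonal.

If $n$ is even, then $(p,q)=(0,1)$. All the optimal spaces of symmetric matrices are triangularizable, but this fails for $\calA_b$ as soon as $n\geq4$. For $n=4$, a twisted space is given by
$$\begin{bmatrix}0&x&y&z\\x&0&0&0\\y&0&0&0\\z&0&0&0\end{bmatrix},\qquad x+y+z=0.$$

If $n=2\nu+1$, then $(p,q)=(1,0)$, and the isometry group of $b$ is the symplectic group of $N$, which is transitive on the maximal singular flags. The optimal spaces of symmetric matrices thus form $\nu+1$ orbits, indexed by $k\in\{0,\dots,\nu\}$. The integer $k$ is the dimension of the space of their diagonals, and only the orbit $k=\nu$ is triangularizable. The optimal subspaces of $\calA_b$ form the single orbit $k=0$.
\end{ex}

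The proofs use Theorems \ref{thG} and \ref{thdim}. For Theorem \ref{thclassical}, we also quote \cite[Theorem 1.8]{I}, which is the case of $\calS_b$ with $b$ symmetric. The article is arranged as follows.
\begin{itemize}
\item Section \ref{secreview} reviews the facts we need on bilinear forms.
\item Section \ref{secexamples} checks that the spaces in our lists are optimal.
\item Section \ref{sectools} contains the tools: an orthogonality argument, and a compression that removes the non-isotropic part of $b$ in characteristic $2$.
\item Section \ref{secclassical} proves Theorem \ref{thclassical}. An incidence argument on totally singular subspaces of dimension at most $3$ reduces it to Witt index at most $2$. This is what removes the cardinality assumptions.
\item Sections \ref{secalt} and \ref{secsym} deduce Theorem \ref{thmain}, first for $\calA_b$ and then for $\calS_b$.
\end{itemize}

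\section{A review of bilinear forms}\label{secreview}

\subsection{Totally singular subspaces and their stabilizers}

We identify $x\otimes y\in V\otimes V$ with the endomorphism $z\mapsto b(y,z)x$. The symmetric tensors then correspond to $\calS_b$, and $\Lambda^2V$ corresponds to $\calA_b$ through $x\wedge y:=x\wedge_by=x\otimes y-y\otimes x$.

Every element of $\calG$ is self-adjoint or skew-adjoint, so if it stabilizes $U$ it also stabilizes $U^\bot$. Every totally singular subspace lies in one of dimension $\nu$: this is Witt's theorem, except for symmetric forms in characteristic $2$, for which see Section \ref{secchar2}. Hence, if $U$ is totally singular of dimension $k$, then $U^\bot/U$ has Witt index $\nu-k$ and the same value of $p$.

For such a subspace $U$, let $\calP_U$ be its stabilizer in $\calG$, and let $\calK_U$ be the kernel of
$$\rho_U:\calP_U\longrightarrow\End(U)\times\overline\calG,\qquad u\longmapsto(u_{|U},\overline u).$$
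Put $\kappa_k:=k(n-2k)+\binom{k+1}2$ if $\calG=\calS_b$, and $\kappa_k:=k(n-2k)+\binom k2$ if $\calG=\calA_b$. A direct computation gives
\begin{equation}\label{eqd}
d(\calG)=\kappa_k+\binom k2+d(\overline\calG).
\end{equation}

\begin{lemma}\label{lemstab}
\begin{enumerate}[(a)]
\item The map $\rho_U$ is onto, and $\dim\calK_U=\codim\calP_U=\kappa_k$.
\item If $\calG=\calA_b$, then $\calK_U=U\wedge U^\bot$. If $\calG=\calS_b$, then $\calK_U$ is spanned by the $x\otimes x$ and the $x\otimes y+y\otimes x$ with $x\in U$ and $y\in U^\bot$.
\item An element $u$ of $\calP_U$ is nilpotent if and only if $u_{|U}$ and $\overline u$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U^\bot=U\oplus Z$ and $V=U^\bot\oplus U'$. As $u$ runs through $\calG$, the form $c(x,y):=b(x,u(y))$ runs through all the symmetric (respectively, alternating) forms. We have $u\in\calP_U$ exactly when $c$ vanishes on $U^\bot\times U$. In that case the restrictions of $c$ to $U'\times U$ and $Z\times Z$ encode $u_{|U}$ and $\overline u$, while those to $Z\times U'$ and $U'\times U'$ remain free. This proves (a). The tensors in (b) lie in $\calK_U$ and span a space of dimension $\kappa_k$. For (c), the map induced by $u$ on $V/U^\bot$ is the transpose of $u_{|U}$, up to sign.
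\end{proof}

For a single endomorphism, the next lemma is in \cite{I}.

\begin{lemma}[Flag lemma]\label{lemflag}
Let $\calT$ be a subset of $\calG$ such that all sufficiently long products of its elements vanish. Then $\calT$ lies in a standard subspace. In particular, if $\nu=0$ then $0$ is the only nilpotent element of $\calG$.
\end{lemma}

\begin{proof}
Take a singular flag of greatest length such that $u(F_i)\subset F_{i-1}$ for all $u\in\calT$ and all $i\geq 1$. Passing to $F_k^\bot/F_k$, we may assume that no non-zero isotropic vector is annihilated by $\calT$, and we must show that $\calT\subset\{0\}$ and $\nu=0$. If $\calT\not\subset\{0\}$, choose $x\neq0$ in the range of a non-zero product of greatest length. Then $\calT$ annihilates $x$, and $x=u(y)$ for some $u\in\calT$ and $y\in V$. So $b(x,x)=\pm b(y,u(x))=0$, a contradiction. Thus $\calT\subset\{0\}$, and it follows that $\nu=0$.
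\end{proof}

\subsection{Symmetric forms in characteristic $2$}\label{secchar2}

Assume that $\F$ has characteristic $2$. On $N$ the form $b$ is alternating, with radical $R$. The totally singular subspaces that are maximal under inclusion are therefore the inverse images of the Lagrangians of $N/R$. They all contain $R$ and have dimension $\nu$, and
$$\dim N=2\nu-q,\qquad\dim N^\bot=p+q.$$
Fix a decomposition $N^\bot=R\oplus W$. Then $\dim W=p$, and $W$ contains no non-zero isotropic vector. Hence
$$V=V'\oplus W,\qquad\text{where }V':=W^\bot\supset N.$$
The restriction $b'$ of $b$ to $V'$ is non-degenerate, with dimension $2\nu$ and Witt index $\nu$. Inside $V'$, the subspaces $N$ and $R$ are the orthogonal complements of each other. If $M$ is a maximal totally singular subspace, then $M^\bot=M\oplus W$.

If $U$ is totally singular, the radical of $N\cap U^\bot$ is $R+U$, as one sees in the symplectic space $N/R$. So the invariants of $U^\bot/U$ are
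\begin{equation}\label{eqbar}
\overline N=(N\cap U^\bot)/U,\qquad\overline q=q-\dim(R\cap U).
\end{equation}

\subsection{The a-transform}

We remain in characteristic $2$. The map $b_a$ is $\F$-bilinear and alternating, and $b_a(x,-)=b(x,-)$ for $x\in N$. It takes its values in $\F$ if $\F$ is perfect, and also if $\codim N\leq1$.

\begin{lemma}[Transport lemma]\label{lemtransport}
Assume that $n$ is even and that $b_a$ takes its values in $\F$. Then $b_a$ is symplectic, and the isomorphism
$$\theta:\calA_b\longrightarrow\calA_{b_a},\qquad x\wedge_by\longmapsto x\wedge_{b_a}y$$
preserves characteristic polynomials.
\end{lemma}

\begin{proof}
The Gram matrices of $b$ and $b_a$ satisfy $S=S_a+\delta\delta^T$, where the entries of the column $\delta$ are the square roots of the diagonal entries of $S$. The rank of $S_a$ is even and at least $n-1$, so it equals $n$.

An element $u$ of $\calA_b$ has matrix $AS$ with $A$ alternating, and then $\theta(u)$ has matrix $AS_a$. Put $P:=(tI+AS_a)^{-1}$. The formula for the determinant of a rank one perturbation gives
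$$\det(tI+AS)=\det(tI+AS_a)\,(1+\delta^TPA\delta).$$
The matrix $PA=P(tA+AS_aA)P^T$ is alternating, so $\delta^TPA\delta=0$.
\end{proof}

\section{Examples of spaces with maximal dimension}\label{secexamples}

\subsection{Extensions and standard spaces}

By Lemma \ref{lemstab} and \eqref{eqd}, the extension of a nilpotent space is nilpotent, and
\begin{equation}\label{eqext}
\dim(\calF\vee\calW)=d(\calG)-d(\overline\calG)+\dim\calW.
\end{equation}
In particular, the standard spaces have dimension $d(\calG)$. An extension of a standard space is standard.

Suppose that $b$ is symplectic and $n=2r$. Given a maximal singular flag $(G_0,\dots,G_r)$, put $G_{n-i}:=G_i^\bot$, and choose a basis with $G_i=\Vect(g_1,\dots,g_i)$ for all $i$. The corresponding standard subspace of $\calA_b$ is
\begin{equation}\label{eqstd}
\sum_{i=1}^{r-1}G_i\wedge G_{n-i}=\Vect\bigl(g_i\wedge g_j:\ i<j,\ i+j\leq n\bigr).
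\end{equation}
Indeed, it contains each $\calK_{G_i}=G_i\wedge G_{n-i}$, and the right-hand side has dimension $r(r-1)$.

\subsection{Bordered and twisted spaces}

\begin{prop}\label{propexamples}
All the spaces listed in Theorem \ref{thmain} are optimal. No extension of a bordered or twisted space is triangularizable.
\end{prop}

\begin{proof}
Consider an element $A+w\wedge x$ of a bordered space, with $A\in\calW_0$ and $x\in N$. For all $j\geq0$ we have $b(x,A^jx)=0$, since this scalar has the form $b(y,y)$ or $b(y,Ay)$ with $y\in N$. So the span $C$ of the $A^jx$ is totally singular. As $A\in\calP_C$ is nilpotent and $w\wedge x\in\calK_C$, their sum is nilpotent by Lemma \ref{lemstab}. The dimension of a bordered space is $\nu(\nu-1)+2\nu=\nu(\nu+1)$. This equals $d(\calS_b)$ if $p=1$, it equals $d(\calA_b)$ if $p=2$, and it equals $d(\calA_b)+\nu$ if $p=1$.

By \eqref{eqstd}, a twisted space is the inverse image under $\theta$ of a standard subspace of $\calA_{b_a}$. So it is nilpotent, of dimension $d(\calA_b)$.

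By \eqref{eqbar}, the conditions on $\calF$ in Theorem \ref{thmain} ensure that $F_k^\bot/F_k$ carries spaces of the stated kind. Their extensions have the dimension given by Theorem \ref{thdim}, in view of \eqref{eqext}.

Triangularizability passes to subquotients. By the flag lemma, it remains to show that an isotropic vector $z$ annihilated by a bordered or twisted space is zero. In the first case $0=(w\wedge x)(z)=b(x,z)w$ for all $x\in N$, so $z\in R=\{0\}$. In the second case write $G_1=\F v$. Then $b(y,z)v=b(v,z)y$ for all $y\in G_1^{\bot_a}$, a space of dimension at least $3$. Hence $b_a(y,z)=b(y,z)=0$ for all such $y$. So $z\in G_1\cap N=\{0\}$.
\end{proof}

\section{Preliminary results on nilpotent spaces}\label{sectools}

\subsection{Two reductions}

\begin{lemma}[Reduction lemma]\label{lemred}
Assume that we are not in the exceptional case of Theorem \ref{thdim}. Let $\calV$ be an optimal subspace of $\calG$ that stabilizes a totally singular subspace $U$. Then $\calV=\calF\vee\calW$, where $\calF$ is a complete flag of $U$ and $\calW$ is an optimal subspace of $\overline\calG$. In particular, $\calV$ is standard if $\dim U=\nu$.
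\end{lemma}

\begin{proof}
Let $k=\dim U$. The spaces induced by $\calV$ on $U$ and on $U^\bot/U$ are nilpotent, so their dimensions are at most $\binom k2$ and $d(\overline\calG)$. By \eqref{eqd}, both bounds are attained. Theorem \ref{thG} gives $\calV\subset\calF\vee\calW$, and the two spaces have the same dimension.
\end{proof}

Put $\K:=\F$ if $\F$ is finite, and $\K:=\overline\F$ otherwise. The field $\K$ is perfect. If $\calV$ is nilpotent, then so is $\calV_\K:=\calV\otimes_\F\K$, because over an infinite field $u^n=0$ is a polynomial identity on $\calV$.

\subsection{Orthogonality}\label{secortho}

In this subsection we assume that one of the following holds:
\begin{itemize}
\item[(O)] the characteristic is not $2$, $b$ is symmetric and $\calG=\calA_b$;
\item[(Sp)] the characteristic is not $2$, $b$ is alternating and $\calG=\calS_b$;
\item[(A)] the characteristic is arbitrary, $b$ is alternating and $\calG=\calA_b$.
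\end{itemize}
In characteristic not $2$, put $\langle u,v\rangle:=-\frac12\tr(uv)$. In cases (O) and (A) this gives
\begin{equation}\label{eqpairing}
\langle u,x\wedge y\rangle=b(x,u(y)),
\end{equation}
and in characteristic $2$ we take \eqref{eqpairing} as the definition. In case (Sp) we have $\langle u,x\otimes y+y\otimes x\rangle=-b(x,u(y))$. In all three cases we get a non-degenerate symmetric bilinear form on $\calG$. By Lemma \ref{lemstab}(b), the orthogonal complement of $\calK_U$ is $\calP_U$.

It is classical that $\tr(uv)=0$ for all $u,v$ in a nilpotent space, over any field: one polarizes the second coefficient of the characteristic polynomial. We need the following variant.

\begin{lemma}\label{lemortho}
If $\calV$ is a nilpotent subspace of $\calG$, then $\langle u,v\rangle=0$ for all $u,v\in\calV$.
\end{lemma}

\begin{proof}
Only case (A) needs an argument. In a symplectic basis, let $J$ and $C$ be the Gram matrices of $b$ and $(x,y)\mapsto b(x,u(y))$. The characteristic polynomial of $u$ is the square of
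$$\Pf(tJ-C)/\Pf(J)=t^\nu-\pi_1(u)t^{\nu-1}+\pi_2(u)t^{\nu-2}-\cdots,$$
where the $\pi_i(u)$ are polynomials with integer coefficients in the entries of $C$. They vanish if $u$ is nilpotent. Over $\mathbb Q$ we have $\tr(u^2)=2\pi_1(u)^2-4\pi_2(u)$, whence
$$\langle u,v\rangle=\pi_2(u+v)-\pi_2(u)-\pi_2(v)-\pi_1(u)\pi_1(v).$$
This is an identity between polynomials with integer coefficients, so it holds over every field.
\end{proof}

The dimension count in the next lemma is of the kind used in \cite{MOR,MR,I}. For a totally singular subspace $U$, write $\calV_U:=\calV\cap\calP_U$.

\begin{lemma}[Restriction lemma]\label{lemrestr}
Let $\calV$ be an optimal subspace of $\calG$, and let $U$ be totally singular. Then $\calV_U$ induces on $U$ the space of all strictly triangular endomorphisms for some complete flag of $U$, and it induces on $U^\bot/U$ an optimal subspace of $\overline\calG$.
\end{lemma}

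\begin{proof}
Let $k=\dim U$. The space $\calV\cap\calK_U$ is orthogonal to $\calV+\calP_U$, so
$$\dim(\calV\cap\calK_U)\leq\kappa_k-\dim(\calV/\calV_U).$$
Therefore $\dim\rho_U(\calV_U)\geq d(\calG)-\kappa_k=\binom k2+d(\overline\calG)$. Now apply Theorems \ref{thG} and \ref{thdim} to the two projections of $\rho_U(\calV_U)$.
\end{proof}

\subsection{Compressions in characteristic $2$}\label{seccompress}

Here $\F$ has characteristic $2$, so that $\calA_b\subset\calS_b$. We use the decomposition $V=V'\oplus W$ of Section \ref{secchar2}, and we let $\calG'$ be $\calS_{b'}$ or $\calA_{b'}$ according to $\calG$. The \textbf{compression} of $u\in\calG$ is the element $u'$ of $\calG'$ defined by $b(x,u'(y))=b(x,u(y))$ for $x,y\in V'$. The pair $(u',u_{|W})$ determines $u$.

\begin{lemma}[Compression lemma]\label{lemcompress}
Let $u\in\calG$ be nilpotent.
\begin{enumerate}[(a)]
\item The compression $u'$ is nilpotent, and $u(W)$ is totally singular.
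\item We have $b(y,u'(z))=0$ for all $y,z\in R+u(W)$.
\item If $u'=A+y\otimes y$ with $A\in\calA_{b'}$ and $y\in V'$, then $A$ is nilpotent, and both $y$ and $A(y)$ are orthogonal to $u(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the flag lemma, there is a maximal totally singular subspace $M$ with $u(M^\bot)\subset M$. It contains $R$ and $u(W)$. Moreover $u'$ coincides with $u$ on $M$, and $M$ is its own orthogonal complement in $V'$. So $u'$ is nilpotent by Lemma \ref{lemstab}(c), and (a) and (b) follow.

In (c), every $z\in M$ satisfies $0=b(z,u'(z))=b(y,z)^2$, so $y\in M$. Thus $A$ also coincides with $u$ on $M$. It is therefore nilpotent, and $A(y)\in M$.
\end{proof}

For a nilpotent subspace $\calV$ of $\calG$, set
$$\calV':=\{u':u\in\calV\},\qquad\calX:=\{u_{|W}:u\in\calV,\ u'=0\}\subset\Hom(W,N).$$
Since $\calV'$ is nilpotent and $\dim V'=2\nu$, we have
\begin{equation}\label{eqcompress}
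\dim\calV=\dim\calV'+\dim\calX,\qquad\dim\calV'\leq d(\calG')=d(\calG)-p\nu.
\end{equation}

\begin{lemma}\label{lemranges}
Assume that $p\geq2$. Let $\calY$ be a subspace of $\Hom(W,N)$ whose elements all have a totally singular range. Then $\dim\calY\leq p\nu$. If equality holds and $p\geq3$, then $\calY=\Hom(W,M)$ for some maximal totally singular subspace $M$.
\end{lemma}

\begin{proof}
Put $H:=N/R$ and $m:=\nu-q$, so that $H$ is symplectic of dimension $2m$. Choose a basis of $W$ and reduce modulo $R$. This maps $\calY$ onto a subspace $\overline\calY$ of $H^p$, with a kernel of dimension at most $pq$. Every $(x_1,\dots,x_p)\in\overline\calY$ satisfies $b(x_i,x_j)=0$ for all $i,j$.

Let $H_i$ be the $i$-th projection of $\overline\calY$. We may assume that $h:=\dim H_1$ is the largest of the $\dim H_i$. By polarization, an element of $\overline\calY$ with $x_1=0$ has all its components in $H_1^\bot$. Hence
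$$\dim\overline\calY\leq ph\qquad\text{and}\qquad\dim\overline\calY\leq h+(p-1)(2m-h)=pm-(p-2)(h-m).$$
It follows that $\dim\overline\calY\leq pm$ and $\dim\calY\leq p\nu$.

If equality holds and $p\geq3$, then $\Hom(W,R)\subset\calY$ and $h=m$. So $\overline\calY=H_1\times\cdots\times H_p$, with all factors of dimension $m$. Then $H_j=H_i^\bot$ whenever $i\neq j$. As there are at least three indices, all the $H_i$ are equal to one Lagrangian.
\end{proof}

\begin{cor}\label{corsplit}
Assume that $p\geq2$, and let $\calV$ be an optimal subspace of $\calG$. Then $\calV'$ is optimal in $\calG'$, we have $\dim\calX=p\nu$, and $u\mapsto(u',u_{|W})$ is a bijection from $\calV$ onto $\calV'\times\calX$.
\end{cor}

\begin{proof}
By \eqref{eqcompress}, $\dim\calX\geq p\nu$. But $\calX$ lies in $\calY:=\{u_{|W}:u\in\calV\}$, and $\dim\calY\leq p\nu$ by Lemmas \ref{lemcompress}(a) and \ref{lemranges}. So $\calX=\calY$ has dimension $p\nu$, and the rest follows from \eqref{eqcompress}.
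\end{proof}

\section{Proof of Theorem \ref{thclassical}}\label{secclassical}

In view of \cite[Theorem 1.8]{I}, it suffices to treat cases (O), (Sp) and (A). Let $\calV$ be an optimal subspace of $\calG$. We argue by induction on $\nu$, the case $\nu=0$ being trivial. By the reduction lemma and the induction hypothesis, it is enough to find a non-zero isotropic vector that is annihilated by $\calV$.

\subsection{Witt index $1$}

In cases (Sp) and (A) we have $\dim\calV\leq1$, and the flag lemma applies.

In case (O), the flag lemma shows that each non-zero element of $\calV$ has the form $x\wedge y$, with $x$ isotropic and $y\in x^\bot$. Here $Q(y)\neq0$, since $\nu=1$. Suppose that $x\wedge y$ and $x'\wedge y'$ are two such elements, with $\F x\neq\F x'$. Then $b(x,x')\neq0$, and we may choose $y$ and $y'$ in $\{x,x'\}^\bot$. The sum of the two elements has rank at most $2$, so $y'=\lambda y$ with $\lambda\neq0$. This sum $u=(x+\lambda x')\wedge y$ satisfies
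$$\langle u,u\rangle=2\lambda\,b(x,x')Q(y)\neq0,$$
contradicting Lemma \ref{lemortho}. So a single isotropic vector $x$ serves for all the elements of $\calV$, and $\calV$ annihilates it.

\subsection{Choosing a point}

From now on $\nu\geq2$. The words \textbf{point}, \textbf{line} and \textbf{plane} refer to totally singular subspaces of dimension $1$, $2$ and $3$. The restriction lemma provides two constructions.
\begin{itemize}
\item Every non-zero totally singular subspace $U$ contains exactly one point that is annihilated by $\calV_U$. We call it the \textbf{head} of $U$ and denote it by $h(U)$.
\item For every point $X$, the space induced by $\calV_X$ on $X^\bot/X$ is optimal, and hence standard by induction. So we can choose a line $\ell(X)\supset X$ that is stable under $\calV_X$.
\end{itemize}
Note that $\calV_X$ annihilates the point $X$, by nilpotency.

Fix a point $X_0$ for which $\dim\calV_{X_0}$ is maximal, and put $L_0:=\ell(X_0)$. In the chain $\calV_{X_0}\subset\calV_{L_0}\subset\calV_{h(L_0)}$, both inclusions must be equalities. Thus
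\begin{equation}\label{eqX0}
\calV_{X_0}=\calV_{L_0}\qquad\text{and}\qquad h(L_0)=X_0.
\end{equation}

\subsection{Witt index $2$}

\subsubsection*{Cases (O) and (A) with $n=4$}

Here $\dim\calV=2$. Each non-zero element of $\calV$ is singular and of even rank, so it is a decomposable bivector. It follows that $\calV=x\wedge Y$, where $x\neq0$ and $Y$ is a $3$-dimensional subspace that contains $x$.

In case (A), we have $(x\wedge y)(x)=b(y,x)x$ for $y\in Y$, and this is zero by nilpotency. In case (O), Lemma \ref{lemortho} gives $Q(x)Q(y)=b(x,y)^2$ for all $y\in Y$. If $Q(x)\neq0$, then $Y\cap x^\bot$ is a $2$-dimensional totally singular subspace of the non-degenerate $3$-dimensional space $x^\bot$, which is impossible. So $Q(x)=0$ and $Y=x^\bot$. In both cases $\calV$ annihilates the isotropic vector $x$.

\subsubsection*{Case (O) with $n\geq5$}

Write $X_0=\F e_1$ and $L_0=\Vect(e_1,e_2)$. Choose $f_1,f_2$ spanning a line, with $b(e_i,f_j)=\delta_{ij}$. The space $E:=\{e_1,e_2,f_1,f_2\}^\bot$ is non-zero, and it contains no non-zero isotropic vector.

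Give $e_1,e_2,E,f_2,f_1$ the weights $2,1,0,-1,-2$. This grades $\calG=\Lambda^2V$, and we write $u_i$ for the component of $u$ in $\calG_i$. We have
\begin{align*}
\calG_1&=\F\,e_1\wedge f_2\oplus e_2\wedge E,&\calG_2&=e_1\wedge E,&\calG_3&=\F\,e_1\wedge e_2,\\
\calG_{-1}&=\F\,f_1\wedge e_2\oplus f_2\wedge E,&\calG_{-2}&=f_1\wedge E,&\calG_{-3}&=\F\,f_1\wedge f_2.
\end{align*}
The standard space of the flag $(\{0\},X_0,L_0)$ is $\calN:=\calG_1\oplus\calG_2\oplus\calG_3$. Its orthogonal complement is $\calB:=\calG_0\oplus\calN$, and the nilpotent elements of $\calB$ lie in $\calN$. Put $\calV^+:=\calV\cap\calN=\calV\cap\calB$. The space $\calV+\calB$ is orthogonal to $\calV^+$, and $\dim\calV=\dim\calN=\codim\calB$. Comparing dimensions gives
\begin{equation}\label{eqdual}
\calV+\calB=(\calV^+)^\bot.
\end{equation}

Let $\sigma(u)$ be the coefficient of $t^{n-4}$ in the characteristic polynomial of $u\in\calG$. Extend $b$ to $\Lambda^4V$ by Gram determinants. Then
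$$\sigma(u)=b\bigl(\tfrac12u\wedge u,\tfrac12u\wedge u\bigr).$$
Indeed, in an orthonormal basis over $\overline\F$, both sides are the sum of the squared Pfaffians of the principal $4\times4$ submatrices of $u$. When the quartic form $\sigma$ is expanded on homogeneous components, only the terms of total weight $0$ survive. Since $|\F|\geq3$, a polynomial of degree at most $2$ in each variable that vanishes at all $\F$-points is zero.

\begin{claim}\label{claim1}
The map $u\mapsto u_1$ sends $\calV^+$ onto $\calG_1$.
\end{claim}

\begin{proof}
For $u\in\calV^+$, write $u_1=a\,e_1\wedge f_2+e_2\wedge w$. Then $u(e_2)=ae_1$, and $u$ induces $e_2\wedge w$ on $X_0^\bot/X_0$. By \eqref{eqX0} we have $\calV^+=\calV_{X_0}=\calV_{L_0}$. So the restriction lemma shows that $a$ is not always zero, and that $w$ takes every value in $E$.

If the claim fails, some non-zero $\xi=a'f_1\wedge e_2+f_2\wedge w'$ in $\calG_{-1}$ is orthogonal to $\calV^+$. This means that $aa'+b(w,w')=0$ for all $u\in\calV^+$, which forces $w'\neq0$. Choose $u\in\calV^+$ with $w=w'$, so that $aa'=-Q(w')$. By \eqref{eqdual}, there is some $v\in\calV$ with $v\in\xi+\calB$.

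By the weights, $\sigma(\lambda u+v)$ has degree at most $2$ in $\lambda$, and its coefficient on $\lambda^2$ is that of $\sigma(\lambda u_1+\xi)$. For $y:=\lambda u_1+\xi$ we compute
$$\tfrac12y\wedge y=\lambda aa'\,e_1\wedge f_2\wedge f_1\wedge e_2+\lambda^2a\,e_1\wedge f_2\wedge e_2\wedge w'+a'f_1\wedge e_2\wedge f_2\wedge w'.$$
Hence $\sigma(y)=\lambda^2\bigl((aa')^2+2aa'Q(w')\bigr)=-\lambda^2Q(w')^2$. This is a contradiction, because $\sigma$ vanishes on $\calV$ and $Q(w')\neq0$.
\end{proof}

Choose a non-zero $w\in E$, and $g,g'\in\calV^+$ with $g_1=e_1\wedge f_2$ and $g'_1=e_2\wedge w$.

\begin{claim}
Every $v\in\calV$ satisfies $v_{-3}=0$.
\end{claim}

\begin{proof}
Write $v_{-3}=\gamma f_1\wedge f_2$. By the weights, $\sigma(\lambda g+\mu g'+v)$ has total degree at most $3$ in $(\lambda,\mu)$, and its cubic part is
$$\sigma(\lambda\,e_1\wedge f_2+\mu\,e_2\wedge w+\gamma f_1\wedge f_2)=-2\gamma Q(w)\lambda\mu^2.$$
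So its degree in each variable is at most $2$. It is therefore the zero polynomial, and $\gamma=0$.
\end{proof}

Thus $e_1\wedge e_2$ is orthogonal to $\calV+\calB$, and it lies in $\calV^+$ by \eqref{eqdual}. Let $v\in\calV$, and write $v_{-2}=f_1\wedge z$ with $z\in E$. The polynomial $\sigma(\lambda g+\mu\,e_1\wedge e_2+v)$ has total degree at most $2$. Its term in $\lambda\mu$ is
$$\sigma\bigl(e_1\wedge(\lambda f_2+\mu e_2)+f_1\wedge z\bigr)=-2Q(z)\lambda\mu,$$
so $z=0$. Finally, $0=\langle u,v\rangle=\langle u_1,v_{-1}\rangle$ for all $u\in\calV^+$, so $v_{-1}=0$ by Claim \ref{claim1}. Hence $\calV\subset\calB$, and $\calV$ annihilates $e_1$.

\subsubsection*{Case (Sp)}

Here $\calG=\mathfrak{sp}_4(\F)$. It acts on the kernel of the contraction $\Lambda^2V\to\F$, on which the exterior product is a non-degenerate symmetric form of dimension $5$ and Witt index $2$. This action is the classical isomorphism $\mathfrak{sp}_4\simeq\mathfrak{so}_5$, and it takes nilpotent endomorphisms to nilpotent ones.

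The image of $\calV$ has dimension $4$, so it is standard by the previous case. In particular it is a Lie subalgebra, and hence so is $\calV$. By Engel's theorem, $\calV$ annihilates a non-zero vector, which is isotropic because $b$ is alternating.

\subsection{Witt index at least $3$}

Now every point and every line lies in a plane. The following argument is the same in all three cases.

\begin{claim}\label{claimplane}
Let $\Pi$ be a plane with head $H$, and let $X\neq H$ be a point of $\Pi$. Then:
\begin{enumerate}[(a)]
\item the head of the line $X+H$ is $H$;
\item if $\ell(X)\subset\Pi$, then $\ell(X)=X+H$;
\item $H$ is orthogonal to $\ell(X)$.
\end{enumerate}
\end{claim}

\begin{proof}
By the restriction lemma, every linear map $\Pi\to H$ that vanishes on $H$ is the restriction of an element of $\calV_\Pi$. Choosing such a map that is non-zero on $X$ gives (a).

Next, choose $u\in\calV_\Pi$ whose restriction to $\Pi$ has range $H$ and kernel $X+H$. Then $u\in\calV_X$, and the only $u$-stable line between $X$ and $\Pi$ is $X+H$. This gives (b). The subspace $\Pi\cap\ell(X)^\bot$ is $u$-stable, and it is either $\Pi$ or a line through $X$. In both cases it contains $H$, which gives (c).
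\end{proof}

\begin{claim}\label{claimhead}
Every plane that contains $X_0$ has head $X_0$.
\end{claim}

\begin{proof}
Suppose that some plane through $X_0$ has head $H\neq X_0$. By Claim \ref{claimplane}, the line $X_0+H$ has head $H$, and $H$ is orthogonal to $L_0$. As $h(L_0)=X_0$, we have $H\not\subset L_0$. So $\Pi:=L_0+H$ is a plane.

If $h(\Pi)=X_0$, then $X_0+H$ has head $X_0$ by (a), which is false. If $h(\Pi)\neq X_0$, then $L_0=X_0+h(\Pi)$ by (b), and this line has head $h(\Pi)$ by (a). This contradicts \eqref{eqX0}.
\end{proof}

\begin{claim}\label{claimY}
If a point $Y$ is orthogonal to $X_0$, then $\calV_Y\subset\calV_{X_0}$.
\end{claim}

\begin{proof}
We may assume that $Y\neq X_0$. The line $X_0+Y$ lies in a plane, whose head is $X_0$. By Claim \ref{claimplane}(c), $X_0$ is orthogonal to $\ell(Y)$. So $X_0+\ell(Y)$ lies in a plane, again with head $X_0$. By (b) and (a), the line $\ell(Y)$ equals $Y+X_0$ and has head $X_0$. Therefore $\calV_Y\subset\calV_{\ell(Y)}\subset\calV_{X_0}$.
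\end{proof}

Let $u\in\calV$. By the flag lemma, $u\in\calV_\Pi$ for some plane $\Pi$. The strictly triangular endomorphisms of $\Pi$ are spanned by those of rank $1$. So $u$ is a sum of elements $v$ of $\calV_\Pi$ whose restrictions to $\Pi$ have rank at most $1$. For such a $v$, the subspaces $\Pi\cap\Ker v$ and $\Pi\cap X_0^\bot$ both have dimension at least $2$, so they share a point $Y$. By Claim \ref{claimY}, $v$ annihilates $X_0$.

Thus $\calV$ annihilates $X_0$, and Theorem \ref{thclassical} is proved.

\section{Optimal spaces of $b$-alternating endomorphisms}\label{secalt}

For the rest of the article, $\F$ has characteristic $2$. By Proposition \ref{propexamples}, we only have to show that every optimal space appears in Theorem \ref{thmain}. In this section, $\calV$ is an optimal subspace of $\calA_b$, and we keep the notation of Section \ref{seccompress}.

\subsection{The case $p\geq3$}

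By Corollary \ref{corsplit} and Lemma \ref{lemranges}, we have $\calX=\Hom(W,M)$ for some maximal totally singular subspace $M$, and $\calV$ is identified with $\calV'\times\calX$.

Any two vectors $y,z$ of $M$ lie in the range of a single element of $\calX$. So Lemma \ref{lemcompress}(b) gives $b(y,u'(z))=0$ for all $u\in\calV$. Since $u(W)\subset M$, the vector $u(z)$ is orthogonal to $W$, and hence it equals $u'(z)$. It therefore lies in $M^\bot\cap V'=M$. Thus $\calV$ stabilizes $M$, and it is standard by the reduction lemma. This proves (b).

\subsection{The case $p=1$}\label{secaltp1}

Write $W=\F w$. We extend the endomorphisms of $V'$ by zero on $W$. Every nilpotent $u\in\calS_b$ has $u(w)\in N$, and then
\begin{equation}\label{eqp1}
u=u'+Q(w)^{-1}\,w\wedge u(w).
\end{equation}
The next lemma will also be used in Section \ref{secsym}.

\begin{lemma}\label{lemborder}
Let $U\supset R$ be totally singular, and put $Z:=U^\bot\cap V'$. Let $\calV_0$ be an optimal subspace of $\calA_{b'}$ that stabilizes $U$. Then $\calV_0$ induces on $U$ all the strictly triangular endomorphisms for some complete flag $\calF$ of $U$. Moreover
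$$\calV_0+w\wedge Z\subset\calF\vee\calW,$$
where $\calW$ is a bordered space if $\dim U<\nu$, and $\calW=\{0\}$ otherwise.
\end{lemma}

\begin{proof}
Since $R\subset U$, we have $Z\subset N$. So $Z/U=\overline N$ is symplectic, and $U^\bot/U$ is its orthogonal sum with the span of the class $\overline w$ of $w$. The reduction lemma, applied in $V'$, shows that $\calV_0$ is the extension along some $\calF$ of an optimal space $\calW_0$ of alternating endomorphisms of $\overline N$. By Theorem \ref{thclassical}, $\calW_0$ is standard. Finally, $w\wedge Z$ annihilates $U$ and induces $\overline w\wedge\overline N$ on $U^\bot/U$.
\end{proof}

Now $\dim\calV=\nu(\nu-1)+(2\nu-q)=d(\calA_{b'})+\dim N$. By \eqref{eqcompress}, $\calV'$ is optimal and $\calX=\Hom(W,N)$. So $\calV=\calV'\oplus(w\wedge N)$.

Lemma \ref{lemcompress}(b) then gives $b(y,u'(z))=0$ for all $u'\in\calV'$, $y\in N$ and $z\in R$. Hence $\calV'$ stabilizes $N^\bot\cap V'=R$. Lemma \ref{lemborder}, applied with $U=R$ and $Z=N$, shows that $\calV$ lies in one of the spaces listed in (d). The dimensions are equal, so (d) is proved.

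\subsection{The cases $p=0$ and $p=2$}

Write $n=2r$. In both cases $\dim\calV=r(r-1)$, and we may assume that $r\geq2$.

\begin{claim}\label{claimchain}
There is a chain of subspaces $G_i$ of $V$, indexed by the $i\in\{0,\dots,n\}$ other than $r$, such that $\dim G_i=i$, $b_a(G_i,G_{n-i})=0$ and
$$\calV=\sum_{i=1}^{r-1}G_i\wedge G_{n-i}.$$
\end{claim}

\begin{proof}
Over $\K$, the transport lemma turns $\calV_\K$ into an optimal subspace of $\calA_{b_a}$. This subspace is standard by Theorem \ref{thclassical}. By \eqref{eqstd}, the claim holds for $\calV_\K$ and a chain of subspaces $G_i$ of $V_\K$. We must show that these are defined over $\F$.

View $\calV_\K$ in $\Lambda^2V_\K$, and use the basis in \eqref{eqstd}. For $1\leq i<r$, we read off the following two facts.
\begin{itemize}
\item $G_{n-i}/G_{i-1}$ is the smallest subspace of $V_\K/G_{i-1}$ whose exterior square contains the image of $\calV_\K$ in $\Lambda^2(V_\K/G_{i-1})$.
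\item $G_i=\{x\in V_\K:\ x\wedge G_{n-i}\subset\calV_\K\}$.
\end{itemize}
Both constructions commute with the extension of scalars. By induction on $i$, all the $G_i$ are defined over $\F$.
\end{proof}

Let $k<r$ be the largest index with $G_k\subset N$. For $i\leq k$ we have $G_{n-i}=G_i^\bot$, so $\calF:=(G_0,\dots,G_k)$ is a singular flag. The summands of $\calV$ with $i\leq k$ are the spaces $\calK_{G_i}$, and the others annihilate $G_k$. Hence $\calV\subset\calF\vee\calW$, where
$$\calW:=\sum_{k<i<r}(G_i/G_k)\wedge(G_{n-i}/G_k)$$
is the space induced by $\calV$ on $G_k^\bot/G_k$. As $\calV$ is optimal, the inclusion is an equality.

If $k=r-1$, then $\calW=\{0\}$. So $\calV$ is triangularizable, and it is standard by the flag lemma. Otherwise it suffices, by \eqref{eqbar}, to prove that $\calW$ is bordered or twisted. Replacing $V$ by $G_k^\bot/G_k$, we may assume that $k=0$ and $r\geq2$.

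Write $G_1=\F v$, with $Q(v)\neq0$. For $y\in G_{n-1}$ we have $b(v,y)^2=Q(v)Q(y)$. So $N\cap G_{n-1}=v^\bot\cap G_{n-1}$, and this space has dimension $n-2$. The codimension $p+q$ of $N$ is therefore $1$ or $2$.

\medskip\noindent\textbf{Case 1: $p+q=1$.}
As $p$ is even, $(p,q)=(0,1)$. So $b_a$ is a symplectic form with values in $\F$, and $G_{n-i}=G_i^{\bot_a}$. Choosing any Lagrangian of $b_a$ that contains $G_{r-1}$, we see that $\calV$ is twisted.

\medskip\noindent\textbf{Case 2: $p+q=2$.}
Then $N=v^\bot\cap G_{n-1}$, so $v$ lies in $N^\bot$ but not in $R$. Hence $p\geq1$, and $(p,q)=(2,0)$. For $1\leq i<n$ with $i\neq r$, we have $G_i=\F v\oplus E_{i-1}$, where $E_{i-1}:=G_i\cap N$. In the symplectic space $N$, of dimension $2\nu=n-2$, the subspaces $E_j$ and $E_{2\nu-j}$ are orthogonal for $j<\nu$. Thus
$$\calV=v\wedge N+\sum_{j=1}^{\nu-1}E_j\wedge E_{2\nu-j},$$
which is a bordered space by \eqref{eqstd}.

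\medskip
This proves (c) and (e).

\section{Optimal spaces of $b$-symmetric endomorphisms}\label{secsym}

It remains to prove (a). Let $\calV$ be an optimal subspace of $\calS_b$, let $\calV'$ be its compression, and put $\calV_0:=\calV'\cap\calA_{b'}$. By Theorem \ref{thdim}, $\dim\calV_0\leq\nu(\nu-1)$.

For $u\in\calS_{b'}$, let $D(u)$ be the quadratic form $z\mapsto b(z,u(z))$ on $V'$. It is additive, and in any basis it is a linear combination of the squares of the coordinates. The linear map $D$ has kernel $\calA_{b'}$, and $D(y\otimes y)=b(y,-)^2$.

\subsection{A lemma on squares}

\begin{lemma}\label{lemsquares}
Assume that $\dim\calV_0=\nu(\nu-1)$. Let $U$ be a subspace of $V'$ such that $D(\calV')$ is spanned by the $b(y,-)^2$ with $y\in U$. Then $U$ is totally singular, $U\wedge U\subset\calV_0$, and
$$\calV'=\calV_0+\Vect(y\otimes y:y\in U).$$
\end{lemma}

\begin{proof}
Let $y\in U$. There is some $A\in\calA_{b'}$ with $A+y\otimes y\in\calV'$. By Lemma \ref{lemcompress}(c), every element of $A+\calV_0$ is nilpotent. So $\F A+\calV_0$ is a nilpotent subspace of $\calA_{b'}$. Since $\calV_0$ is optimal, $A\in\calV_0$, and hence $y\otimes y\in\calV'$. This gives the formula for $\calV'$.

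For $y,z\in U$, the tensor $y\wedge z=(y+z)\otimes(y+z)+y\otimes y+z\otimes z$ lies in $\calV_0$. Finally $Q(y)=\tr(y\otimes y)=0$, so $(y\wedge z)(y)=b(z,y)y$, and nilpotency gives $b(z,y)=0$.
\end{proof}

\subsection{The case $p=0$}\label{secsymp0}

Here $V=V'$, $\calV=\calV'$ and $\dim\calV=\nu^2$. If $\calV_\K$ is standard, then all long products of elements of $\calV$ vanish, and $\calV$ is standard by the flag lemma. So we may assume that $\F$ is perfect.

For each $u\in\calS_b$ there is then a unique $y_u\in V$ with $D(u)=b(y_u,-)^2$. The $y_u$ with $u\in\calV$ form a subspace $U$, and
$$\dim U=\dim\calV-\dim\calV_0\geq\nu.$$
For $u\in\calS_b$ we have $\tr\bigl(u\circ(x\wedge x')\bigr)=0$ and $\tr\bigl(u\circ(y\otimes y)\bigr)=D(u)(y)$. Hence $0=\tr(uv)=b(y_u,y_v)^2$ for all $u,v\in\calV$, and $U$ is totally singular. So $\dim U=\nu$ and $\dim\calV_0=\nu(\nu-1)$, and Lemma \ref{lemsquares} applies.

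Let $A\in\calV_0$ and $y,z\in U$. Both $\theta(A)$ and $\theta(y\wedge z)$ lie in the nilpotent subspace $\theta(\calV_0)$ of $\calA_{b_a}$. By Lemma \ref{lemortho} and \eqref{eqpairing},
$$0=b_a\bigl(y,\theta(A)z\bigr)=b(y,Az).$$
The second equality holds because $y$ and $z$ are isotropic. So $\calV_0$ stabilizes $U^\bot=U$. The squares $y\otimes y$ with $y\in U$ do as well. Hence $\calV$ stabilizes $U$, and it is standard by the reduction lemma.

\subsection{The case $p\geq2$}

By Corollary \ref{corsplit} and Section \ref{secsymp0}, $\calV'$ is standard. Let $M$ be the last term of its flag. For each $y\in M$ we have $y\otimes y\in\calV'$. For each $f\in\calX$, there is therefore an element of $\calV$ with compression $y\otimes y$ and with restriction $f$ to $W$. By Lemma \ref{lemcompress}(c), $f(W)$ is orthogonal to $y$.

It follows that $u(W)\subset M^\bot\cap V'=M$ for all $u\in\calV$. So $u$ coincides with $u'$ on $M$. Thus $\calV$ stabilizes $M$, and it is standard by the reduction lemma.

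\subsection{The case $p=1$}

We use the notation of Section \ref{secaltp1}, and put
$$Z:=\{f(w):f\in\calX\}\subset N,\qquad U:=Z^\bot\cap V'\supset R.$$
If $u\in\calV$ and $z\in Z$, then $\calV$ contains an element that has compression $u'$ and maps $w$ to $u(w)+z$.

By Lemma \ref{lemcompress}(b), the additive map $D(u')$ vanishes on $u(w)+Z$, and hence on $Z$. Using a basis of $V'$ that extends a basis of $Z$, we see that $D(\calV')$ lies in the span of the $b(y,-)^2$ with $y\in U$, whose dimension is $2\nu-\dim Z$. Therefore
$$\nu(\nu+1)=\dim\calV_0+\dim D(\calV')+\dim Z\leq\nu(\nu-1)+2\nu.$$
Equality holds throughout, so Lemma \ref{lemsquares} applies to $U$.

Let $A\in\calV_0$ and $y\in U$, and choose $u\in\calV$ with $u'=A+y\otimes y$. By Lemma \ref{lemcompress}(c),
\begin{equation}\label{eqlast}
y\text{ and }A(y)\text{ are orthogonal to }u(w)+Z.
\end{equation}
In particular $A(y)\in U$. So $\calV_0$ stabilizes $U$, and Lemma \ref{lemborder} provides a complete flag $\calF$ of $U$ and a space $\calW$.

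\begin{claim}
Every $u\in\calV$ satisfies $u(w)\in Z$.
\end{claim}

\begin{proof}
The linear form $\xi(u'):=b(u(w),-)_{|U}$ depends only on $u'$. This defines a linear map $\xi$ from $\calV'$ to the dual of $U$, and we must show that $\xi=0$.

By \eqref{eqlast}, $\xi(A+y\otimes y)$ vanishes at $y$ and at $A(y)$. Taking $A=0$ gives $\xi(y\otimes y)(y)=0$. Then $\xi(A)(y)=0$ for all $A$ and $y$, so $\xi$ vanishes on $\calV_0$. It follows in turn that $\xi(y\otimes y)$ vanishes at $A(y)$.

Put $\beta(y,z):=\xi(y\otimes y)(z)$ for $y,z\in U$. This map is additive in each variable, because $U\wedge U\subset\calV_0$. It vanishes on the diagonal, so it is symmetric. Let $(e_i)$ be a basis of $U$ adapted to $\calF$. For $i<j$, some $A\in\calV_0$ maps $e_j$ to $e_i$, so $\beta(e_j,e_i)=0$. Hence $\beta(e_j,e_i)=0$ for all $i$ and $j$, that is, $\xi(e_j\otimes e_j)=0$ for all $j$. These squares span $\calV'$ together with $\calV_0$, so $\xi=0$.
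\end{proof}

By \eqref{eqp1} and Lemma \ref{lemsquares},
$$\calV\subset\calV_0+w\wedge Z+\Vect(y\otimes y:y\in U).$$
The last summand lies in $\calK_U$. So Lemma \ref{lemborder} shows that $\calV$ lies in the extension $\calF\vee\calW$ formed in $\calS_b$, and by optimality the two spaces are equal. This extension is standard if $\dim U=\nu$. Otherwise it is the extension of a bordered space along a flag whose last term contains $R$. This proves (a), and completes the proof of Theorem \ref{thmain}.

\end{document}
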